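\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}

\title{Minimax estimation of Toeplitz covariance matrices\\ from non-Gaussian time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The minimax spectral norm risk for Toeplitz covariance matrices and their inverses is determined for strongly mixing stationary processes with $q>2$ finite moments. The result covers every polynomial mixing rate and every H\"older smoothness of the spectral density. It is sharp up to constants, except on one boundary where a logarithmic gap remains. There are three regimes, two of which have no Gaussian counterpart. The minimax rate for the long-run variance is obtained as well. Banding, tapering and all other lag-window estimators are shown to miss the optimal rate by a power of the sample size in part of the parameter range, even with ideal weights. A positive definite estimator that thresholds block Fourier transforms attains it. Finally, it is shown that in general no estimator is optimal over Gaussian and non-Gaussian classes simultaneously.
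\end{abstract}

\section{Introduction}
\label{sec:intro}

The covariance matrix of a stationary time series is a Toeplitz matrix. An estimate of it is needed to predict the series, to decorrelate it before a regression, and to attach a standard error to its mean. In applications such as molecular dynamics, econometrics and Markov chain Monte Carlo the series is rarely Gaussian. What is usually assumed instead is that some moments are finite and that the dependence fades at some rate.

Suppose that $n\geq1$ independent series of length $p$ are observed, and put $N=np$. For Gaussian series whose spectral density has H\"older smoothness $\beta$, the minimax rate under the spectral norm is $(\log N/N)^{\beta/(2\beta+1)}$. This was shown by Cai et al.\ (2013); the corresponding result for the spectral density of one series is due to Bentkus (1985). Klockmann and Krivobokova (2024) proposed a positive definite spline estimator with this rate, and adaptive tapering was recently studied in arXiv:2612.19313. Klockmann and Krivobokova point out that the minimax rates for the covariance and the precision matrix are unknown for non-Gaussian data. Their simulations show little change when the Gaussian distribution is replaced by a gamma or a uniform one.

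In this work the question is answered under the strong mixing condition of Rosenblatt (1956). Let the mixing coefficients decay as $k^{-a}$ and let $q>2$ moments be finite. The rate is governed by $\nu=a(1-4/q)$. For $\beta\geq a$ the exponent of $1/N$ in the minimax risk is
\[
\frac{\beta}{2\beta+1}\quad(\nu\geq2),\qquad
\frac{\beta}{2\beta+3-\nu}\quad(1\leq\nu\leq2),\qquad
\frac{\beta}{\beta+1}\cdot\frac{a+\nu}{2(a+1)}\quad(\nu\leq1).
\]
Thus the Gaussian rate persists exactly when $\nu\geq2$. For $\beta<a$ a further effect appears. The mixing condition forces the larger covariances at long lags to come from rare episodes that stand out in the data. An estimator that looks for these episodes is polynomially more accurate than any weighted version of the sample covariances, provided that $\nu>2$.

Upper bounds for non-Gaussian series have a long history. Lag-window estimators go back to Parzen (1957) and earlier, and the trapezoidal window used below is that of Politis and Romano (1995). Wu and Pourahmadi (2009), Liu and Wu (2010), McMurry and Politis (2010) and Xiao and Wu (2012) studied such estimators under physical dependence conditions with at least four moments. Kabanava and Rauhut (2017) treated distributions with a convex concentration property. The spectral density at zero, known as the long-run variance, has a literature of its own (Newey and West, 1987; Andrews, 1991; Flegal and Jones, 2010). There, Andrews (1991) obtains the usual mean squared error rates when $\sum_kk^2\alpha(k)^{1-4/q}<\infty$, which for polynomial mixing means $\nu>3$. P\"otscher (2002) showed that the problem is ill-posed without quantitative restrictions. We are not aware of earlier minimax rates for these problems that account for the mixing rate and the number of moments.

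Section~\ref{sec:setup} introduces the model and a multiscale decomposition of the spectral density. The estimator is constructed in Section~\ref{sec:method}, and the main results are stated in Section~\ref{sec:theory}. Section~\ref{sec:practice} comments on computation and on the choice of parameters. All proofs are in the appendix.

\section{Set up and Decomposition of Spectral Densities}
\label{sec:setup}

Let $(Y_s)_{s\in\mathbb Z}$ be a real, strictly stationary process with mean zero and covariances $\sigma_k=E(Y_0Y_k)$. The data $Y_{i,s}$ $(i=1,\ldots,n;\ s=1,\ldots,p)$ are $n$ independent copies of $(Y_1,\ldots,Y_p)$. For an even $2\pi$-periodic function $h$, write $\check h_k=(2\pi)^{-1}\int_{-\pi}^{\pi}h(x)\cos(kx)\,\mathrm dx$ and $\Sigma(h)=(\check h_{j-l})_{j,l=1}^p$. The eigenvalues of $\Sigma(h)$ lie between $\inf h$ and $\sup h$. The spectral density $f$ satisfies $\check f_k=\sigma_k$, so the covariance matrix is $\Sigma=\Sigma(f)$. The spectral norm is denoted by $\|\cdot\|$.

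For $\beta>0$, let $\gamma$ be the largest integer strictly below $\beta$. Let $\cF_\beta$ be the set of even $2\pi$-periodic functions with
\[
\delta\leq f\leq M_0,\qquad |f^{(\gamma)}(x)-f^{(\gamma)}(y)|\leq M_1|x-y|^{\beta-\gamma}.
\]
The strong mixing coefficient $\alpha(k)$ is the supremum of $|\pr(A\cap B)-\pr(A)\pr(B)|$ over events $A$ determined by the past $(Y_s)_{s\leq0}$ and $B$ determined by the future $(Y_s)_{s\geq k}$. The absolute regularity coefficient $b(k)\geq\alpha(k)$ is the total variation distance between the joint law of this past and future and the product of their laws. For $a>0$ and $2<q<\infty$, let $\cM=\cM(\beta,a,q)$ be the class of processes with
\[
f\in\cF_\beta,\qquad E|Y_0|^q\leq M_2,\qquad \alpha(k)\leq M_3k^{-a}\quad(k\geq1).
\]
We assume that $0<\delta<1<M_0$, that $M_1,M_3>0$, and that $M_2$ exceeds the $q$th absolute moment of the standard normal law. Then Gaussian white noise satisfies all constraints strictly.

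The basic tool for such processes is the following covariance inequality. Let $U$ and $U'$ take values in a Euclidean space and be determined by a past and a future at distance $k$. If $1/r+1/s<1$, then
\begin{equation}\label{cov}
|E\langle U,U'\rangle-\langle EU,EU'\rangle|\leq C\alpha(k)^{1-1/r-1/s}\|U\|_r\|U'\|_s ,
\end{equation}
where $\|U\|_r=(E|U|^r)^{1/r}$ and $C$ is universal. The real case is due to Davydov (1968) and the vector case to Dehling and Philipp (1982). In particular $|\sigma_k|\lesssim k^{-\beta_0-1}$, where $\beta_0$ is the first of the four indices
\[
\beta_0=a\Big(1-\frac2q\Big)-1,\qquad \beta_1=\max\{\beta,a\},\qquad \beta_2=\max\{\beta,\beta_0\},\qquad \nu=a\Big(1-\frac4q\Big).
\]
We often use that $2(\beta_0+1)=a+\nu$, and hence $2\beta_2+3-\nu\geq a+1$. Define
\[
r_1=\frac{\beta_1}{2\beta_1+1},\qquad r_2=\frac{\beta_2}{2\beta_2+3-\nu},\qquad r_3=\frac{\beta_2}{\beta_2+1}\cdot\frac{\beta_0+1}{a+1},
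\]
and
\begin{equation}\label{psi}
\psi=\begin{cases}(\log N/N)^{r_1}+N^{-r_2},&\nu>1,\\ N^{-r_3},&\nu\leq1.\end{cases}
\end{equation}

Let $w_K(k)=\min\{1,(2-|k|/K)_+\}$ be the trapezoidal window, and put
\[
v_K(x)=\sum_kw_K(k)e^{\ii kx},\qquad V_Kf(x)=\sum_kw_K(k)\sigma_ke^{\ii kx}.
\]
The difference $d_m=V_{2m}f-V_mf$ involves only lags between $m$ and $4m$. It can be expressed through two block Fourier transforms computed from a window of $4m$ consecutive observations,
\begin{equation}\label{blocks}
\xi(x)=\frac1{m^{1/2}}\sum_{s=1}^mY_se^{-\ii sx},\qquad
\zeta(x)=\frac1{m^{1/2}}\Big(\sum_{s=2m+1}^{3m}Y_se^{\ii sx}+\frac12\sum_{s=3m+1}^{4m}Y_se^{\ii sx}\Big).
\end{equation}
For a threshold $T\geq0$, set
\begin{equation}\label{thresh}
\xi^\sharp=\xi\,1_{\{|\xi|>T\}},\qquad \zeta^\sharp=\zeta\,1_{\{|\zeta|>T\}},\qquad W=\xi\zeta\,1_{\{\max(|\xi|,|\zeta|)>T\}},
\end{equation}
and let $\theta_m=EW+E\xi^\sharp E\zeta^\sharp$, a function of $x$.

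\begin{lemma}\label{lem:decomp}
Let the process belong to $\cM$ and let $K$ be a power of two. Then
\[
V_Kf(x)=\sigma_0+2\sigma_1\cos x+\sum_{m=1,2,4,\ldots,K/2}d_m(x),\qquad \|f-V_Kf\|_\infty\lesssim K^{-\beta_2}.
\]
Moreover, $d_m=2\re E(\xi\zeta)$, and $\|d_m-2\re\theta_m\|_\infty\lesssim T^2m^{-a}$ for every $T\geq0$.
\end{lemma}

The last bound is what distinguishes mixing processes from general ones. The piece $d_m$ can be as large as $m^{-\beta_2}$, but windows with transforms of ordinary size contribute only about $m^{-a}$ to it. These windows carry most of the noise, and at long lags they can be left out.

\section{Methodology}
\label{sec:method}

Throughout, $1\leq n\leq p^a$ and $p$ is large. It follows from (\ref{psi}) that
\begin{equation}\label{range}
\psi^{-1/\beta_2}\leq N^{1/(a+1)}\leq p .
\end{equation}
Denote the sample covariances by
\[
\tilde\sigma_k=\tilde\sigma_{-k}=\frac1{n(p-k)}\sum_{i=1}^n\sum_{s=1}^{p-k}Y_{i,s}Y_{i,s+k}\qquad(0\leq k<p).
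\]
For $\nu\leq1$ a tapering estimator with a suitable bandwidth is sufficient. For $\nu>1$ the pieces $d_m$ are estimated one at a time. Short lags use all windows, intermediate lags use only windows with a large transform, and long lags are dropped. Averaging over windows follows Welch (1967). Uniformity in the frequency comes from the median-of-means principle (Nemirovsky and Yudin, 1983; Devroye et al., 2016). The steps are the following.

\begin{enumerate}
\item \textbf{Bandwidths}: Let $K$ be the largest power of two not exceeding $\psi^{-1/\beta_2}/4$. If $\nu\leq1$, set $\tilde f(x)=\sum_kw_K(k)\tilde\sigma_ke^{\ii kx}$ and go to Step 6. Otherwise, set $K_1=\psi^{-1/\beta_1}$ if $\nu\geq2$ and $K_1=K$ if $\nu<2$.

\item \textbf{Grouping}: Let $G_0=\lceil\log N\rceil$ if $r_1\leq r_2$. Otherwise let $G_0\geq8$ be a large integer depending only on $(\beta,a,q)$. If $n\geq G_0$, form $G=G_0$ disjoint groups of $\lfloor n/G_0\rfloor$ whole series. If $n<G_0$, cut each series into $2\lceil G_0/n\rceil$ segments of length $L=\lfloor p/(2\lceil G_0/n\rceil)\rfloor$ and let every second segment be a group. In both cases there are $G\in[G_0,2G_0)$ groups, each with a number of observations of order $N/G$.

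\item \textbf{Block transforms}: For $m=1,2,4,\ldots,K/2$, cut the series or the segment of each group into consecutive disjoint windows of length $4m$. In each window compute (\ref{blocks}) on the grid $\cX_m=\{2\pi j/(16m):j=1,\ldots,16m\}$.

\item \textbf{Thresholding}: Use (\ref{thresh}) with $T=T_m$, where $T_m=0$ for $m\leq K_1$ and $T_m=m/K_1$ for $m>K_1$. With $\av_g$ denoting the average over the windows of group $g$, set
\[
\hat\theta_{m,g}=\av_g(W)+\av_g(\xi^\sharp)\av_g(\zeta^\sharp).
\]

\item \textbf{Median and interpolation}: Set
\[
\hat d_m(x)=\frac1{16m}\sum_{y\in\cX_m}\med_g\{2\re\hat\theta_{m,g}(y)\}\,v_{4m}(x-y)
\]
and $\tilde f(x)=\tilde\sigma_0+2\tilde\sigma_1\cos x+\sum_m\hat d_m(x)$.

\item \textbf{Estimators}: Set $\hat f=\min\{M_0,\max(\delta,\tilde f)\}$, $\widehat\Sigma=\Sigma(\hat f)$ and $\widehat\Omega=\widehat\Sigma^{-1}$.
\end{enumerate}

The function $\hat f$ is real and even, and $\widehat\Sigma$ is a Toeplitz matrix with eigenvalues in $[\delta,M_0]$.

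\section{Theoretical Properties}
\label{sec:theory}

Risks are measured by the expected norm, not by its square. All infima below are over arbitrary estimators. The constants depend only on the parameters of the class, and the statements hold for all sufficiently large $p$, uniformly in $1\leq n\leq p^a$.

\begin{theorem}\label{thm:main}
Let $\beta>0$, $a>0$ and $q>2$. If $\nu\neq1$, then
\[
\inf_{\widehat\Sigma}\sup_{\cM}E\|\widehat\Sigma-\Sigma\|
\ \asymp\ \inf_{\widehat\Omega}\sup_{\cM}E\|\widehat\Omega-\Sigma^{-1}\|
\ \asymp\ \inf_{\hat f}\sup_{\cM}E\|\hat f-f\|_\infty\ \asymp\ \psi .
\]
If $\nu=1$, the three risks lie between constant multiples of $\psi$ and $\psi(\log N)^{1/2}$. The upper bounds are attained by the estimators of Section~\ref{sec:method}. All statements remain true if $\alpha(k)$ is replaced by $b(k)$ in the definition of $\cM$.
\end{theorem}

As an example, take $\beta=a=3$, for which the Gaussian exponent is $3/7$. The minimax exponent is $3/7$ for $q\geq12$, it is $2/5$ for $q=8$, and it is $9/32$ for $q=4$.

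The upper bound uses the H\"older condition only through the bias bound in Lemma~\ref{lem:decomp}. If $\beta_0>0$, the condition can therefore be removed from the class, and one takes $\beta_1=a$ and $\beta_2=\beta_0$. For $\nu\neq1$, the minimax rate under the mixing and moment conditions with no smoothness assumption is then
\begin{equation}\label{nosmooth}
\Big(\frac{\log N}{N}\Big)^{\frac a{2a+1}}+N^{-\frac{a(1-2/q)-1}{a+1}} .
\end{equation}

For the long-run variance $f(0)$ only the logarithm changes. Let $\psi_0$ be defined as $\psi$ in (\ref{psi}), with $N^{-r_1}$ in place of $(\log N/N)^{r_1}$.

\begin{theorem}\label{thm:lrv}
If $\nu\neq1$, then $\inf_{\hat\tau}\sup_{\cM}E|\hat\tau-f(0)|\asymp\psi_0$. If $\nu=1$, this risk lies between constant multiples of $\psi_0$ and $\psi_0(\log N)^{1/2}$.
\end{theorem}

The next result shows that the nonlinear step in Section~\ref{sec:method} cannot be replaced by a better choice of window. For real weights $w=(w_k)$ with $w_0=1$, let $\widetilde\Sigma_w=(w_{|j-l|}\tilde\sigma_{j-l})_{j,l=1}^p$ and $\tilde\tau_w=\sum_{|k|<p}w_{|k|}\tilde\sigma_k$. These include all banding, tapering and kernel estimators with a deterministic bandwidth.

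\begin{theorem}\label{thm:linear}
Let $\nu\geq2$. For each $(n,p)$ there is a process in $\cM$ for which
\[
\inf_wE\|\widetilde\Sigma_w-\Sigma\|\gtrsim N^{-\beta_2/(2\beta_2+1)},\qquad
\inf_wE|\tilde\tau_w-f(0)|\gtrsim N^{-\beta_2/(2\beta_2+1)} .
\]
If $\nu>2$ and $\beta<a$, this exceeds the minimax rate by a power of $N$.
\end{theorem}

The weights in Theorem~\ref{thm:linear} may depend on the true process. For $a=4$, $q=16$ and no smoothness assumption, lag windows have exponent at most $5/12$, whereas (\ref{nosmooth}) has exponent $4/9$.

Finally, we ask whether one data-driven estimator can be optimal whatever the class. In general it cannot.

\begin{theorem}\label{thm:adapt}
Let $\nu\leq1$ and $a\leq\beta'<\beta$. Let $\mathcal N$ be the class of centred stationary Gaussian processes with $f\in\cF_{\beta'}$. Then
\[
\inf_{\widehat\Sigma}\ \sup_{\mathcal N\cup\cM(\beta,a,q)}E\|\widehat\Sigma-\Sigma\|\gtrsim N^{-r'},\qquad r'=\frac{\beta'}{\beta'+1}\cdot\frac{\beta_0+1}{a+1}.
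\]
The exponent $r'$ is strictly smaller than both $r_3$ and the Gaussian exponent $\beta'/(2\beta'+1)$.
\end{theorem}

Each of the three exponents in Theorem~\ref{thm:main} has its own least favourable process. The exponent $r_1$ comes from Gaussian processes, for which a mixing rate $a$ acts like smoothness $a$; compare Ibragimov and Rozanov (1978). The exponent $r_3$ comes from long, strong pulses that are too rare to appear in the sample. Rare long excursions are a familiar source of counterexamples for mixing processes (Davydov, 1973; Rio, 2017).

The exponent $r_2$ comes from pulses that appear many times, but whose frequency of occurrence cannot be estimated precisely. Such pulses put a narrow peak into the spectral density, which is too sharp for $\cF_\beta$. Removing the peak with a Gaussian component would violate the mixing condition. We therefore fill in the rest of the spectrum to the same height, using a cascade of shorter pulses shaped as Haar wavelets.

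In the upper bound, the main point is that dependence costs no more over the whole frequency grid than at one frequency. This follows from Parseval's identity and the vector form of (\ref{cov}). It is the reason why the term $N^{-r_2}$ carries no logarithm.

\section{Practical Issues}
\label{sec:practice}

With the fast Fourier transform, each level $m$ takes $O(N\log N)$ operations, so that $\tilde f$ is obtained in $O(N\log^2N)$ operations. Any positive lower bound for $\delta$ and upper bound for $M_0$ can be used in Step 6.

The choice of $K$, $K_1$ and $G_0$ requires $(\beta,a,q)$. The classes are nested, so lower bounds for these parameters can be used, and the rate is then that of the larger class. Theorem~\ref{thm:adapt} shows that some such information is necessary in general. It does not rule out adaptation within a smaller range, for example $\nu\geq2$, and we leave this question open. We also do not determine the logarithmic factor at $\nu=1$, or the rate for $n>p^a$. For $a>1$, the range $n\leq p^a$ contains the whole range of sample sizes treated by Klockmann and Krivobokova (2024).

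\appendix
\numberwithin{equation}{section}
\section{Appendix}

The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the parameters of the class. In the lower bounds, $c>0$ is a small constant, and hidden constants do not depend on $c$ wherever $c$ is displayed. We write
\[
\Phi_K(x)=\Big|\frac1K\sum_{s=1}^Ke^{\ii sx}\Big|^2=\frac1K\sum_{|k|<K}\Big(1-\frac{|k|}K\Big)e^{\ii kx}.
\]
Thus $0\leq\Phi_K\leq\Phi_K(0)=1$, and $v_K=4K\Phi_{2K}-K\Phi_K$. Lemmas~\ref{lem:moments}--\ref{lem:gauss} are stated and proved in Appendix~\ref{app:aux}.

\subsection{Proof of Lemma~\ref{lem:decomp}}

The first identity is a telescoping sum. The operator $V_K$ reproduces trigonometric polynomials of degree $K$ and has norm at most $3$ in the supremum norm. Jackson's theorem (Zygmund, 2002) gives $\|f-V_Kf\|_\infty\lesssim K^{-\beta}$. If $\beta_0>0$, then also $\|f-V_Kf\|_\infty\leq2\sum_{k>K}|\sigma_k|\lesssim K^{-\beta_0}$.

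For $k\geq0$,
\[
w_{2m}(k)-w_m(k)=(1-|k/m-2|)_++\tfrac12(1-|k/m-3|)_+ .
\]
The number of pairs $s\in\{1,\ldots,m\}$, $s'\in\{jm+1,\ldots,jm+m\}$ with $s'-s=k$ is $(m-|k-jm|)_+$. Taking $j=2,3$ gives $d_m=2\re E(\xi\zeta)$.

Put $\xi^\flat=\xi-\xi^\sharp$ and $\zeta^\flat=\zeta-\zeta^\sharp$. Then $W=\xi\zeta-\xi^\flat\zeta^\flat$. Since the process is centred, $E\xi^\sharp E\zeta^\sharp=E\xi^\flat E\zeta^\flat$. Hence
\[
E(\xi\zeta)-\theta_m=E(\xi^\flat\zeta^\flat)-E\xi^\flat E\zeta^\flat .
\]
The variables $\xi^\flat$ and $\zeta^\flat$ are bounded by $T$ and depend on blocks more than $m$ apart. By (\ref{cov}), the right side is $O(T^2m^{-a})$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

We have $\|\widehat\Sigma-\Sigma\|\leq\|\hat f-f\|_\infty$ and $\|\widehat\Omega-\Sigma^{-1}\|\leq\delta^{-2}\|\widehat\Sigma-\Sigma\|$. Also $\|\hat f-f\|_\infty\leq\min\{M_0,\|\tilde f-f\|_\infty\}$. The upper bounds therefore follow from Propositions~\ref{prop:small} and~\ref{prop:large}. The lower bounds are proved afterwards, using only processes with $b(k)\leq M_3k^{-a}$. This gives the last assertion of the theorem.

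\subsubsection{An upper bound on $E\|\hat f-f\|_\infty$ for $\nu\leq1$}

\begin{prop}\label{prop:small}
Uniformly over $\cM$, $E\|\tilde f-f\|_\infty\lesssim\psi$ if $\nu<1$, and $E\|\tilde f-f\|_\infty\lesssim\psi(\log N)^{1/2}$ if $\nu=1$.
\end{prop}

\begin{proof}
Let $\ell=\lceil N^{1/(a+1)}\rceil\leq p$, so that $\ell/N\asymp\ell^{-a}$. Fix $0\leq k<2K$. By (\ref{range}), $k\leq\ell/2$.

Cut $\{1,\ldots,p-k\}$ into consecutive blocks of length $\ell$, the last one possibly shorter. For each series and block, form the sum of $Y_{i,s}Y_{i,s+k}-\sigma_k$ over the block. There are at most $2N/\ell$ such sums, and $n(p-k)\geq N/2$. We treat odd and even blocks separately. List the sums of one parity as $U_1,U_2,\ldots$, series by series and in time order, and let $\mathcal G_j$ be generated by $U_1,\ldots,U_j$.

By Minkowski's inequality, $\|U_j\|_{q/2}\lesssim\ell$. Successive sums from one series use observations at least $\ell/2$ apart. Applying (\ref{cov}) to $U_j$ and the sign of its conditional expectation gives
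\[
E|E(U_j\mid\mathcal G_{j-1})|\lesssim\ell\cdot\ell^{-a(1-2/q)}=\ell^{-\beta_0}.
\]
These terms contribute $O(\ell^{-\beta_0-1})$ to $E|\tilde\sigma_k-\sigma_k|$.

It remains to bound the sum of the martingale differences $D_j=U_j-E(U_j\mid\mathcal G_{j-1})$. Suppose that $q\leq4$. The inequality $E|\sum D_j|^r\leq2\sum E|D_j|^r$ for $1\leq r\leq2$ (von Bahr and Esseen, 1965), with $r=q/2$, gives
\[
N^{-1}E\Big|\sum_jD_j\Big|\lesssim N^{-1}(N/\ell)^{2/q}\,\ell\asymp\ell^{-\beta_0-1}.
\]
Suppose that $q>4$ and $\nu<1$. Lemma~\ref{lem:moments}(i) gives $ED_j^2\leq EU_j^2\lesssim\ell^{2-\nu}$, and so
\[
N^{-1}E\Big|\sum_jD_j\Big|\lesssim(\ell^{1-\nu}/N)^{1/2}\asymp\ell^{-(a+\nu)/2}=\ell^{-\beta_0-1}.
\]
For $\nu=1$ the bound on $EU_j^2$ has an additional factor $\log N$.

Summing over $|k|<2K$ and using Lemma~\ref{lem:decomp}, we obtain for $\nu<1$
\[
E\|\tilde f-f\|_\infty\lesssim K^{-\beta_2}+KN^{-(\beta_0+1)/(a+1)} .
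\]
Both terms are of order $N^{-r_3}$. For $\nu=1$ the second term is multiplied by $(\log N)^{1/2}$.
\end{proof}

\subsubsection{An upper bound on $E\|\hat f-f\|_\infty$ for $\nu>1$}

\begin{prop}\label{prop:large}
If $\nu>1$, then $E\|\hat f-f\|_\infty\lesssim\psi$ uniformly over $\cM$.
\end{prop}

\begin{proof}
Here $q>4$, $a>1$ and $\beta_0>0$. By (\ref{range}), every series or segment in a group is longer than $4m$. Hence each group contains $B\asymp N/(Gm)$ windows at level $m$. Lemma~\ref{lem:moments}(i) shows that $\tilde\sigma_0$ and $\tilde\sigma_1$ have error $O(N^{-1/2})$, which is $O(\psi)$.

\medskip\noindent\textit{One level.}
The function $d_m(y)v_{4m}(x-y)$ has degree less than $16m$ in $y$. Therefore the interpolation formula of Step 5, applied to the values of $d_m$, returns $d_m$. The functions $8m\Phi_{8m}(x-\cdot)$ and $4m\Phi_{4m}(x-\cdot)$ are non-negative and have average one over $\cX_m$. Thus the interpolation increases the supremum norm by a factor of at most $3$. With Lemma~\ref{lem:decomp},
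\[
\|\hat d_m-d_m\|_\infty\lesssim T_m^2m^{-a}+\max_{y\in\cX_m}|\med_g\Delta_g(y)|,\qquad \Delta_g=2\re(\hat\theta_{m,g}-\theta_m).
\]

Let $u_m=1$ for $m\leq K_1$ and $u_m=K_1/m$ for $m>K_1$. Then $E|\xi^\sharp|^2+E|\zeta^\sharp|^2\lesssim u_m^2$ at every frequency. For $m\leq K_1$ this follows from $f\leq M_0$. Levels $m>K_1$ occur only if $\nu\geq2$, and then it follows from $E|\xi^\sharp|^2\leq T_m^{-2}E|\xi|^4$ and Lemma~\ref{lem:moments}(ii). Now Lemma~\ref{lem:group} gives
\begin{equation}\label{onegroup}
E|\Delta_g(y)|\lesssim(Gm/N)^{1/2}\{u_m+z(y)\},\qquad \sum_{y\in\cX_m}z(y)^2\lesssim m^{2-\nu}.
\end{equation}

Apply Lemma~\ref{lem:median}. If $n\geq G_0$, the groups are independent and $\epsilon=0$. Otherwise $\epsilon=\alpha(L)$, with $L\gtrsim N/\log N$. Since $G\geq4$, the $\ell^{G/2}$ norm of $z$ is at most its $\ell^2$ norm. We obtain
\[
E\min\{1,\|\hat d_m-d_m\|_\infty\}\lesssim
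\Big(\frac GN\Big)^{1/2}\big\{m^{1/2+2/G}u_m+m^{(3-\nu)/2}\big\}+T_m^2m^{-a}+Gm\epsilon .
\]

\medskip\noindent\textit{Summing over the levels.}
Since $a>1$, the last terms add up to
\[
O(GK\epsilon)=O\{N^{1/(a+1)-a}(\log N)^{a+1}\}=o(N^{-1/2}).
\]
The threshold is non-zero at some level only if $\nu\geq2$ and $\beta<a$. In that case $a>2$ and $\beta_1=a$, so that $\sum_mT_m^2m^{-a}\lesssim K_1^{-a}=\psi$. The bias $K^{-\beta_2}$ is of order $\psi$. As $G\geq8$, the numbers $m^{1/2+2/G}u_m$ increase geometrically up to $K_1$ and decrease geometrically afterwards. Therefore
\begin{equation}\label{total}
E\|\hat f-f\|_\infty\lesssim\psi+S_1+S_2,\qquad
S_1=\Big(\frac GN\Big)^{1/2}K_1^{1/2+2/G},\qquad
S_2=\Big(\frac GN\Big)^{1/2}\sum_mm^{(3-\nu)/2}.
\end{equation}
The sum in $S_2$ is $O(K^{(3-\nu)/2})$ if $\nu<3$, and $O(\log N)$ if $\nu\geq3$.

\medskip\noindent\textit{Case $r_1\leq r_2$.}
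Then $\nu\geq2$, since $\nu<2$ implies $r_2<\beta_2/(2\beta_2+1)\leq r_1$. We have $G\asymp\log N$, $\psi\asymp(\log N/N)^{r_1}$ and $K_1\asymp(N/\log N)^{1/(2\beta_1+1)}$. Hence $K_1^{2/G}\lesssim1$ and $S_1\lesssim\psi$.

If $\nu\geq3$, then $S_2=o(\psi)$ because $r_1<1/2$. If $\nu<3$, then $\psi\gtrsim(\log N/N)^{r_2}$ gives $K\lesssim(N/\log N)^{1/(2\beta_2+3-\nu)}$. Thus $S_2\lesssim(\log N/N)^{r_2}\lesssim\psi$.

\medskip\noindent\textit{Case $r_2<r_1$.}
Then $\nu<3$, $G$ is bounded, $\psi\asymp N^{-r_2}$ and $K\asymp N^{1/(2\beta_2+3-\nu)}$. Hence $S_2\asymp\psi$.

If $\nu<2$, then $K_1=K$, and $S_1\lesssim S_2$ as soon as $G_0\geq4/(2-\nu)$. If $\nu\geq2$, then $K_1\asymp N^{r_2/\beta_1}$. The inequality $r_2<r_1$ is equivalent to $-1/2+r_2/(2\beta_1)<-r_2$. So $(K_1/N)^{1/2}$ is smaller than $\psi$ by a power of $N$, and $S_1\lesssim\psi$ for a large enough constant $G_0$.
\end{proof}

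\subsubsection{Reduction of the lower bounds to testing}

For $1\leq K\leq p$, let $1_p$ be the vector of ones. Then
\begin{equation}\label{sep}
\|\Sigma(\Phi_K)\|\geq\frac1p1_p^T\Sigma(\Phi_K)1_p\geq\frac1K\sum_{|k|<K}\Big(1-\frac{|k|}K\Big)^2\geq\frac23 .
\end{equation}
For two spectral densities $f_0,f_1$ with values in $[\delta,M_0]$,
\[
\|\Sigma(f_1)-\Sigma(f_0)\|\leq\|f_1-f_0\|_\infty,\qquad
\|\Sigma(f_1)-\Sigma(f_0)\|\leq M_0^2\|\Sigma(f_1)^{-1}-\Sigma(f_0)^{-1}\| .
\]
Separation of the covariance matrices thus implies separation for the other two losses. Le Cam's two-point bound (Tsybakov, 2009, Chapter 2) now gives the following statement.

\begin{itemize}
\item[($*$)] Suppose that two processes in a class have spectral densities that differ by $t\Phi_K$ with $K\leq p$, and that the two laws of the data are at total variation distance at most $1/2$. Then the minimax risks for $\Sigma$, $\Sigma^{-1}$, $f$ and $f(0)$ over the class are all $\gtrsim t$.
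\end{itemize}

By Bernstein's inequality, $t\Phi_K$ has H\"older constant at most $2tK^\beta$. Hence $1\pm t\Phi_K\in\cF_\beta$ when $tK^\beta$ is small. We also use that the coefficient $b(k)$ of a sum of independent processes is at most the sum of their coefficients. Below, $(Z_s)$ is standard Gaussian white noise, independent of everything else.

\subsubsection{The lower bound $(\log N/N)^{r_1}$}
\label{app:r1}

Let $K=\lceil(N/\log N)^{1/(2\beta_1+1)}\rceil$ and $t=cK^{-\beta_1}$. Since $\beta_1\geq a$ and $N\leq p^{a+1}$, we have $K=o(p)$. For $1\leq j<K/2$ and $x_j=2\pi j/K$, consider the Gaussian process with spectral density
\[
f_j(x)=1+t\{\Phi_K(x-x_j)+\Phi_K(x+x_j)\}.
\]
By Lemma~\ref{lem:gauss}, $b(k)=0$ for $k\geq K$, and $b(k)\lesssim cK^{-a}$ for $k<K$. For small $c$ these processes belong to $\cM$.

Let $h=f_j-f_l$ with $j\neq l$. The function $\Phi_K$ vanishes at the multiples of $2\pi/K$ that are not multiples of $2\pi$, so $h(x_j)=t$. Also $\sum_k|\check h_k|\leq4t$. Testing $\Sigma(h)$ on the unit vector $p^{-1/2}(e^{\ii sx_j})_{s=1}^p$ gives
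\[
\|\Sigma(h)\|\geq\Big|\sum_{|k|<K}\Big(1-\frac{|k|}p\Big)\check h_ke^{\ii kx_j}\Big|\geq t-\frac{4tK}p\geq\frac t2 .
\]
The Kullback--Leibler divergence of the data under $f_j$ from white noise is at most
\[
\tfrac n4\|\Sigma(f_j-1)\|_F^2\lesssim Nt^2/K\lesssim c^2\log K,
\]
where $\|\cdot\|_F$ is the Frobenius norm. For small $c$, Fano's inequality shows that the three risks in Theorem~\ref{thm:main} are at least of order $t$, that is, of order $(\log N/N)^{r_1}$.

\subsubsection{The lower bound $N^{-r_3}$}
\label{app:r3}

We use the pulse processes defined before Lemma~\ref{lem:pulse}. Let
\[
K=\lfloor N^{r_3/\beta_2}\rfloor\leq N^{1/(a+1)},\qquad \ell=K\lfloor N^{1/(a+1)}/K\rfloor\asymp N^{1/(a+1)} .
\]
Then $\ell\leq p$ and $\ell/N\leq\ell^{-a}$. Let $X$ have a single type of pulse, of length $\ell$. Its shape consists of $\ell/K$ constant runs of length $K$ with independent random signs. Its rate is $\mu=c/N$ and its amplitude is $A=c(N/\ell)^{1/q}$.

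By Lemma~\ref{lem:pulse}, $\|X_0\|_q\lesssim c$. Moreover $b(k)\leq3c\ell^{-a}$ for $k<\ell$, and $b(k)=0$ for $k\geq\ell$. The spectral density of $X$ is $t\Phi_K$, where
\begin{equation}\label{t3}
t=\mu A^2\ell K=c^3(\ell/N)^{1-2/q}K\asymp c^3KN^{-(\beta_0+1)/(a+1)} .
\end{equation}
By the choice of $K$, $t\asymp c^3K^{-\beta_2}$. For small $c$, both $Z$ and $Z+X$ belong to $\cM$.

At most $2p$ starting times per series can produce a pulse that meets the observed range. The probability that any pulse is seen is therefore at most $2N\mu=2c$. Now ($*$) gives the lower bound $N^{-r_3}$.

\subsubsection{The lower bound $N^{-r_2}$}
\label{app:r2}

Let $\nu>1$, so that $\beta_0>0$. Let $K$ be the largest power of two not exceeding $N^{1/(2\beta_2+3-\nu)}$. Then $K\leq p$.

For $m=2,4,\ldots,K$, the Haar pulse of length $m$ equals $1$ on its first half and $-1$ on its second half, up to a random overall sign. The flat pulse of length $K$ is constant, with a random sign. The parallelogram identity shows that their squared Fourier transforms are
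\[
m^2(\Phi_{m/2}-\Phi_m)\qquad\text{and}\qquad K^2\Phi_K .
\]
After division by the squared lengths, these functions add up to $\Phi_1=1$. This is the partition of unity behind the undecimated Haar transform (Percival and Walden, 2000).

Let $X^{(0)}$ contain all these types. A type of length $m$ is given the rate and amplitude
\[
\mu_m=cm^{-a-1},\qquad A_m=cK^{-\beta_0/2}m^{(a-1)/2}.
\]
Then $\mu_mA_m^2m^2=H$ for every $m$, where $H=c^3K^{-\beta_0}$. By Lemma~\ref{lem:pulse}, the spectral density of $X^{(0)}$ is the constant $H$.

Let $X^{(1)}$ be defined in the same way, except that the flat pulse has rate $(1+\rho)\mu_K$ with $\rho=K^{\beta_0-\beta_2}\leq1$. Its spectral density is $H+t\Phi_K$, where $t=\rho H=c^3K^{-\beta_2}$.

For both processes, Lemma~\ref{lem:pulse} gives, with sums over powers of two up to $K$,
\begin{align*}
\|X_0\|_q&\lesssim\sum_mA_m(m\mu_m)^{1/q}\leq c\sum_m(m/K)^{\beta_0/2}\lesssim c,\\
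b(k)&\lesssim\sum_{m>k}cm^{-a}\lesssim ck^{-a}.
\end{align*}
Hence $Z+X^{(0)}$ and $Z+X^{(1)}$ belong to $\cM$ for small $c$.

The two laws of the data differ only through the indicators of the flat pulses, and at most $2N$ of these affect the data. The Kullback--Leibler divergence between Bernoulli laws with means $(1+\rho)\mu_K$ and $\mu_K$ is at most $2\rho^2\mu_K$. The divergence between the laws of the data is therefore at most
\[
4N\rho^2\mu_K=4cNK^{2\beta_0-2\beta_2-a-1}=4cNK^{-(2\beta_2+3-\nu)}\lesssim c .
\]
By Pinsker's inequality and ($*$), the risks are at least of order $t$, that is, of order $N^{-r_2}$. This completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:lrv}}

The lower bounds $N^{-r_3}$ and $N^{-r_2}$ were obtained from ($*$), so they hold for $f(0)$. For $N^{-r_1}$, compare white noise with the Gaussian process with spectral density $1+t\Phi_K$, where $K=\lceil N^{1/(2\beta_1+1)}\rceil$ and $t=cK^{-\beta_1}$. As in Appendix~\ref{app:r1}, both belong to $\cM$, and the divergence is $O(Nt^2/K)=O(c^2)$. Now apply ($*$).

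For $\nu\leq1$ the upper bound follows from Proposition~\ref{prop:small}. For $\nu>1$, define $K$ and $K_1$ with $\psi_0$ in place of $\psi$, put all series into one group, and set
\[
\hat\tau=\tilde\sigma_0+2\tilde\sigma_1+\sum_m2\re\hat\theta_{m,1}(0).
\]
Use (\ref{onegroup}) with $G=1$ at the single grid point $y=2\pi$, and sum over the levels as in the proof of (\ref{total}). This gives
\[
E|\hat\tau-f(0)|\lesssim\psi_0+(K_1/N)^{1/2}+N^{-1/2}\sum_mm^{(3-\nu)/2}.
\]
The last term is $O(\psi_0)$. For $\nu<3$ this holds because $K\leq N^{1/(2\beta_2+3-\nu)}$, and for $\nu\geq3$ because $r_1<1/2$. If $\nu<2$, the middle term is bounded by a multiple of the last one. If $\nu\geq2$, then $K_1\leq N^{1/(2\beta_1+1)}$ and the middle term is at most $N^{-r_1}$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:linear}}

Let $K=\lfloor N^{1/(2\beta_2+1)}\rfloor$. Since $2\beta_2+1\geq a+\nu-1\geq a+1$, we have $K\leq p$. Let $X$ consist of flat pulses of length $K$, with rate $cK^{-a-1}$ and amplitude $cK^{(a-1-\beta_2)/2}$. By Lemma~\ref{lem:pulse}, $Y=Z+X$ belongs to $\cM$ for small $c$. Its spectral density is $f=1+t\Phi_K$ with $t=c^3K^{-\beta_2}$. We now regard $c$ as fixed.

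Take $Q=p^{-1}1_p^T\widetilde\Sigma_w1_p$ and $\lambda=p^{-1}1_p^T\Sigma1_p$, or $Q=\tilde\tau_w$ and $\lambda=f(0)$. It suffices to show that $E|Q-\lambda|\gtrsim t$. In both cases $Q=\tilde\sigma_0+\sum_{k\geq1}c_k\tilde\sigma_k$ with deterministic $c_k$. By (\ref{sep}), $\lambda-\sigma_0\geq2t/3-t/K\geq t/2$ for $K\geq6$. Moreover $0\leq\sigma_k\leq t/K$ for $1\leq k<K$, and $\sigma_k=0$ for $k\geq K$.

If $\sum_{1\leq k<K}|c_k|\leq K/4$, then $\lambda-EQ\geq t/4$, and the claim follows.

Otherwise $\sum_kc_k^2\geq K/16$. Given the pulses, $Q-\lambda$ is a polynomial of degree two in the Gaussian variables. Its conditional variance is at least that of its quadratic part, which is $Q$ computed from white noise. For white noise the sample covariances $\tilde\sigma_k$ $(k\geq0)$ are uncorrelated and have variances at least $1/N$. The conditional variance is therefore at least $K/(16N)$. The $L^1$ and $L^2$ norms of Gaussian polynomials of degree two are comparable with universal constants (Janson, 1997, Chapter 5). Hence $E|Q-\lambda|\gtrsim(K/N)^{1/2}\asymp t$.

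Finally, if $\beta<a$, then $\beta_2<\beta_1$ and so $r_1>\beta_2/(2\beta_2+1)$. If $\nu>2$, then $r_2>\beta_2/(2\beta_2+1)$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:adapt}}

Take the pulse process $X$ of Appendix~\ref{app:r3}, now with $K=\lfloor N^{r'/\beta'}\rfloor$. We have $K\leq N^{1/(a+1)}$ because $\beta'\geq a>\beta_0$. By (\ref{t3}), $X$ has spectral density $t\Phi_K$ with $t\asymp c^3K^{-\beta'}$.

Let $Z'$ be an independent Gaussian process with spectral density $1-t\Phi_K$. For small $c$ it belongs to $\mathcal N$. Since $\beta'\geq a$, Lemma~\ref{lem:gauss} shows that its coefficients satisfy $b(k)\lesssim c^3k^{-a}$. The sum $Z'+X$ has spectral density identically one, so it belongs to $\cM(\beta,a,q)$. The laws of the data under $Z'$ and $Z'+X$ are at total variation distance at most $2c$. Hence ($*$) gives the bound $N^{-r'}$.

We have $r'<r_3$ because $\beta'<\beta=\beta_2$. For $\nu\leq1$ we have $(\beta_0+1)/(a+1)\leq1/2$, and so $r'\leq\beta'/(2\beta'+2)<\beta'/(2\beta'+1)$. \hfill$\square$

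\section{Proofs of Auxiliary Lemmas}
\label{app:aux}

The first lemma collects fourth-order bounds. The argument, which splits a product at its largest gap, is classical; see Doukhan and Louhichi (1999) and Rio (2017).

\begin{lemma}\label{lem:moments}
Let the process belong to $\cM$ with $q>4$.
\begin{itemize}
\item[(i)] For all $j,k\geq0$, $|\cov(Y_0Y_k,Y_jY_{j+k})|\lesssim(1+j)^{-\nu}$.
\item[(ii)] If $\nu\geq2$, then $E|\xi(x)|^4+E|\zeta(x)|^4\lesssim1$, uniformly in $m$ and $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The case $j=0$ is clear. If $j\geq\max\{1,2k\}$, the two products are at least $j/2$ apart, and (\ref{cov}) applies with $r=s=q/2$. If $1\leq j<2k$, the covariance equals
\[
\cov(Y_0,Y_kY_jY_{j+k})-\sigma_k^2 .
\]
The first term is $O(j^{-\nu})$ by (\ref{cov}) with $r=q$ and $s=q/3$, because $\min\{j,k\}\geq j/2$. The second is $O(k^{-a-\nu})$, which is also $O(j^{-\nu})$.

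(ii) Let $s_1\leq s_2\leq s_3\leq s_4$ have largest consecutive gap $g$. Applying (\ref{cov}) at that gap gives
\[
|E(Y_{s_1}Y_{s_2}Y_{s_3}Y_{s_4})|\lesssim(1+g)^{-\nu}+|\sigma_{s_2-s_1}\sigma_{s_4-s_3}| .
\]
In an interval of length $2m$ there are $O\{m(1+g)^2\}$ such quadruples for each $g$. The covariances are summable, since $\beta_0>0$. Hence
\[
m^2(E|\xi|^4+E|\zeta|^4)\lesssim m\sum_{g<2m}(1+g)^{2-\nu}+m^2\lesssim m^2. \qedhere
\]
\end{proof}

The next lemma bounds the error of one group at all grid frequencies together.

\begin{lemma}\label{lem:group}
Let the process belong to $\cM$ with $\nu>1$. Let $T\geq0$, and suppose that $E|\xi^\sharp(y)|^2+E|\zeta^\sharp(y)|^2\leq u^2$ for all $y\in\cX_m$. If group $g$ contains $B$ windows, then there are numbers $z(y)\geq0$ such that
\[
E|\hat\theta_{m,g}(y)-\theta_m(y)|\lesssim B^{-1/2}\{u+z(y)\},\qquad\sum_{y\in\cX_m}z(y)^2\lesssim m^{2-\nu}.
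\]
\end{lemma}

\begin{proof}
Let $R=\sum_{s=1}^{4m}Y_s^2$, so that $\|R\|_{q/2}\lesssim m$. Parseval's identity on $\cX_m$ gives
\[
\sum_{y\in\cX_m}\{|\xi(y)|^2+|\zeta(y)|^2\}\leq16R .
\]
Regard $W$, $\xi^\sharp$, $\zeta^\sharp$, $|\xi|^2$, $|\zeta|^2$, $|\xi^\sharp|^2$ and $|\zeta^\sharp|^2$ as vectors indexed by $\cX_m$. Each has Euclidean norm $O(1+R)$.

Let $U,U'$ be two such vectors, computed from observations at least $k$ apart. Multiply the coordinates of $U$ by deterministic constants of modulus one, chosen to make all the covariances $\cov\{U(y),U'(y)\}$ non-negative. Then (\ref{cov}) with $r=s=q/2$ gives
\begin{equation}\label{gridcov}
\sum_{y\in\cX_m}|\cov\{U(y),U'(y)\}|\lesssim m^2k^{-\nu}.
\end{equation}

Let $U$ be one of $W,\xi^\sharp,\zeta^\sharp$, and let $U_j$ be its value in the $j$th window of a series. Different series are independent, so
\[
\var\{\av_gU(y)\}\leq\frac1B\Big[3E|U(y)|^2+2\sum_{j\geq2}|\cov\{U_0(y),U_j(y)\}|\Big].
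\]
By (\ref{gridcov}), the sum over $j$, summed also over $y$, is $O\{m^2\sum_{j\geq1}(jm)^{-\nu}\}=O(m^{2-\nu})$.

Next, $|W|^2\leq|\xi^\sharp|^2|\zeta|^2+|\xi|^2|\zeta^\sharp|^2$, and $E|\xi|^2+E|\zeta|^2\lesssim1$ because $f\leq M_0$. Hence
\[
E|W|^2\lesssim u^2+|\cov(|\xi^\sharp|^2,|\zeta|^2)|+|\cov(|\xi|^2,|\zeta^\sharp|^2)| .
\]
By (\ref{gridcov}) with $k=m$, the last two terms have sum $O(m^{2-\nu})$ over the grid. Consequently the standard deviations $s_W,s_\xi,s_\zeta$ of the three averages are all $O[B^{-1/2}\{u+z(y)\}]$, with $z$ as in the statement. Finally,
\[
E|\hat\theta_{m,g}-\theta_m|\leq s_W+|E\xi^\sharp|s_\zeta+|E\zeta^\sharp|s_\xi+s_\xi s_\zeta .
\]
Each of $|E\xi^\sharp|$, $|E\zeta^\sharp|$ and $s_\xi$ is bounded by a constant, because $E|\xi|^2+E|\zeta|^2\lesssim1$.
\end{proof}

The following form of the median-of-means bound allows for weak dependence between the groups.

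\begin{lemma}\label{lem:median}
Let $\Delta_1,\ldots,\Delta_G$ $(G\geq4)$ be real random vectors indexed by a finite set $\cX$, with $E|\Delta_g(y)|\leq e(y)$. Suppose that for each $g$ the strong mixing coefficient between $\Delta_g$ and $(\Delta_1,\ldots,\Delta_{g-1})$ is at most $\epsilon$. Then
\[
E\min\Big\{1,\max_{y\in\cX}|\med_g\Delta_g(y)|\Big\}\leq8\Big\{\sum_{y\in\cX}e(y)^{G/2}\Big\}^{2/G}+2G|\cX|\epsilon .
\]
\end{lemma}

\begin{proof}
Fix $y$ and $t>0$, and let $I_g$ be the indicator of $|\Delta_g(y)|>t$. We have
\[
E|\pr(I_g=1\mid I_1,\ldots,I_{g-1})-\pr(I_g=1)|\leq2\epsilon .
\]
Replacing the indicators by independent ones, one at a time, shows that their joint law is within total variation distance $2G\epsilon$ of the product of the marginals.

If the median exceeds $t$ in modulus, at least $G/2$ indicators equal one. For independent indicators, this has probability at most $\{4e(y)/t\}^{G/2}$, by Markov's inequality and a union bound over at most $2^G$ subsets. Put $\Gamma=4\{\sum_ye(y)^{G/2}\}^{2/G}$. Then
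\[
\pr\Big\{\max_y|\med_g\Delta_g(y)|>t\Big\}\leq\min\{1,(\Gamma/t)^{G/2}\}+2G|\cX|\epsilon .
\]
Integrate over $0<t<1$. The first term contributes at most $2\Gamma$, since $G\geq4$.
\end{proof}

We now define the pulse processes. There are finitely many types $l$. Each has a length $m_l$, a rate $\mu_l\leq1/m_l$, an amplitude $A_l$ and a random shape $h_l$. The shape takes values $\pm1$ on $\{1,\ldots,m_l\}$, vanishes elsewhere, and has the same law as $-h_l$. For $j\in\mathbb Z$, let $\chi_{l,j}$ be Bernoulli variables with mean $\mu_l$ and let $h_{l,j}$ be copies of $h_l$, all independent. The pulse process is
\[
X_s=\sum_lA_l\sum_{j\in\mathbb Z}\chi_{l,j}\,h_{l,j}(s-j).
\]

\begin{lemma}\label{lem:pulse}
The process $X$ is strictly stationary and centred, with spectral density $\sum_l\mu_lA_l^2E|\sum_sh_l(s)e^{\ii sx}|^2$. Moreover,
\[
\|X_0\|_q\lesssim\sum_lA_l(m_l\mu_l)^{1/q},\qquad b(k)\leq3\sum_{l:\,m_l>k}m_l\mu_l .
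\]
\end{lemma}

\begin{proof}
The summands are independent and centred, which gives the spectral density.

The contribution of type $l$ to $X_0$ is $A_l$ times a sum of $m_l$ independent symmetric variables. Each has modulus one with probability $\mu_l$ and is zero otherwise. The inequality of Rosenthal (1970) bounds the $q$th absolute moment of this sum by a multiple of $m_l\mu_l+(m_l\mu_l)^{q/2}$, which is at most $2m_l\mu_l$. Minkowski's inequality gives the moment bound.

For the mixing bound, delete every pulse whose support meets both $(-\infty,0]$ and $[k,\infty)$. The past and the future of the modified process are independent. The probability that any pulse is deleted is at most $\eta=\sum_{l:\,m_l>k}m_l\mu_l$. Thus the joint law of the past and the future is within $\eta$ of a product law, whose two marginals are each within $\eta$ of the true ones. Hence $b(k)\leq3\eta$.
\end{proof}

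The last lemma verifies the mixing condition for the Gaussian processes used above.

\begin{lemma}\label{lem:gauss}
Let a centred stationary Gaussian process have spectral density $1+h$. Suppose that $|\check h_k|\leq2t/K$ for $|k|<K$ and $\check h_k=0$ otherwise, where $t\leq1/8$. Then $b(k)=0$ for $k\geq K$, and $b(k)\lesssim t$ for all $k\geq1$.
\end{lemma}

\begin{proof}
The first claim holds because uncorrelated Gaussian vectors are independent.

For the second, take finite sections of the past and the future. Their joint law and the product of their laws are both Gaussian. The two covariance matrices have eigenvalues in $[1/2,3/2]$, since $\|h\|_\infty\leq4t$. The squared Frobenius distance between them is at most $2\sum_{j\geq1}j\check h_j^2\leq4t^2$. The Kullback--Leibler divergence is therefore $O(t^2)$, and the total variation distance is $O(t)$ by Pinsker's inequality. The bound does not depend on the sections, so it holds for the whole past and future.
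\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Andrews, D. W. K. (1991). Heteroskedasticity and autocorrelation consistent covariance matrix estimation. \emph{Econometrica}, 59:817--858.
\item arXiv:2612.19313 (2026). Adaptive banding and tapering estimation for high-dimensional covariance matrices under operator norm. Preprint.
\item Bentkus, R. (1985). Rate of uniform convergence of statistical estimators of spectral density in spaces of differentiable functions. \emph{Lithuanian Mathematical Journal}, 25:209--219.
\item Cai, T. T., Ren, Z., and Zhou, H. H. (2013). Optimal rates of convergence for estimating Toeplitz covariance matrices. \emph{Probability Theory and Related Fields}, 156:101--143.
\item Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory of Probability and its Applications}, 13:691--696.
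\item Davydov, Yu. A. (1973). Mixing conditions for Markov chains. \emph{Theory of Probability and its Applications}, 18:312--328.
\item Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. \emph{Annals of Probability}, 10:689--701.
\item Devroye, L., Lerasle, M., Lugosi, G., and Oliveira, R. I. (2016). Sub-Gaussian mean estimators. \emph{Annals of Statistics}, 44:2695--2725.
\item Doukhan, P. and Louhichi, S. (1999). A new weak dependence condition and applications to moment inequalities. \emph{Stochastic Processes and their Applications}, 84:313--342.
\item Flegal, J. M. and Jones, G. L. (2010). Batch means and spectral variance estimators in Markov chain Monte Carlo. \emph{Annals of Statistics}, 38:1034--1070.
\item Ibragimov, I. A. and Rozanov, Yu. A. (1978). \emph{Gaussian Random Processes}. Springer.
\item Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
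\item Kabanava, M. and Rauhut, H. (2017). Masked Toeplitz covariance estimation. arXiv:1709.09377.
\item Klockmann, K. and Krivobokova, T. (2024). Efficient nonparametric estimation of Toeplitz covariance matrices. \emph{Biometrika}, 111. arXiv:2303.10018.
\item Liu, W. and Wu, W. B. (2010). Asymptotics of spectral density estimates. \emph{Econometric Theory}, 26:1218--1245.
\item McMurry, T. L. and Politis, D. N. (2010). Banded and tapered estimates for autocovariance matrices and the linear process bootstrap. \emph{Journal of Time Series Analysis}, 31:471--482.
\item Nemirovsky, A. S. and Yudin, D. B. (1983). \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.
\item Newey, W. K. and West, K. D. (1987). A simple, positive semi-definite, heteroskedasticity and autocorrelation consistent covariance matrix. \emph{Econometrica}, 55:703--708.
\item Parzen, E. (1957). On consistent estimates of the spectrum of a stationary time series. \emph{Annals of Mathematical Statistics}, 28:329--348.
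\item Percival, D. B. and Walden, A. T. (2000). \emph{Wavelet Methods for Time Series Analysis}. Cambridge University Press.
\item Politis, D. N. and Romano, J. P. (1995). Bias-corrected nonparametric spectral estimation. \emph{Journal of Time Series Analysis}, 16:67--103.
\item P\"otscher, B. M. (2002). Lower risk bounds and properties of confidence sets for ill-posed estimation problems with applications to spectral density and persistence estimation, unit roots, and estimation of long memory parameters. \emph{Econometrica}, 70:1035--1065.
\item Rio, E. (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer.
\item Rosenblatt, M. (1956). A central limit theorem and a strong mixing condition. \emph{Proceedings of the National Academy of Sciences}, 42:43--47.
\item Rosenthal, H. P. (1970). On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables. \emph{Israel Journal of Mathematics}, 8:273--303.
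\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\leq r\leq2$. \emph{Annals of Mathematical Statistics}, 36:299--303.
\item Welch, P. D. (1967). The use of fast Fourier transform for the estimation of power spectra. \emph{IEEE Transactions on Audio and Electroacoustics}, 15:70--73.
\item Wu, W. B. and Pourahmadi, M. (2009). Banding sample autocovariance matrices of stationary processes. \emph{Statistica Sinica}, 19:1755--1768.
\item Xiao, H. and Wu, W. B. (2012). Covariance matrix estimation for stationary time series. \emph{Annals of Statistics}, 40:466--493.
\item Zygmund, A. (2002). \emph{Trigonometric Series}, third edition. Cambridge University Press.
\end{list}

\end{document}
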